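\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\epsilon}
\newcommand{\oo}{\omega}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title[]{A criterion for the properness of the $K$-energy beyond the cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the $K$-energy remains proper in K\"ahler classes which violate the cone condition of Song--Weinkove and Li--Shi by a controlled amount. The admissible error is of the order of the square root of a log canonical threshold, and the leading constant is optimal in every dimension. We also deduce a criterion involving only intersection numbers and the $\alpha$- and $\delta$-invariants.
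\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and let $L=[\chi_0]$ be a K\"ahler class. We put
$$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad K=-c_1(M),\qquad c=\frac{K\cdot L^{n-1}}{L^n}.$$
In \cite{LS}, Li--Shi proved that the $K$-energy is proper on $L$ if there are K\"ahler metrics $\chi'\in L$ and $\oo\in K$ with
\begin{equation}\label{eq:LS}
\big(nc\,\chi'-(n-1)\oo\big)\wedge\chi'^{\,n-2}\ge0 .
\end{equation}
This extended the work of Chen \cite{Chen1}, Song--Weinkove \cite{SW}, Fang--Lai--Song--Weinkove \cite{FLSW} and Li--Shi--Yao \cite{LSY}. By Chen--Cheng \cite{CC}, properness gives a metric of constant scalar curvature in $L$.

The criterion has since been improved in two ways. G.~Chen \cite{GC}, Datar--Pingali \cite{DP} and Song \cite{Song} replaced the cone condition by inequalities on subvarieties. Zhang \cite{Zh} replaced Tian's invariant $\alpha=\alpha_M(L)$ by the analytic invariant $\delta=\delta(L)\ge\frac{n+1}{n}\alpha$, recalled in section \ref{sec:main}. For $\ee,\gamma\ge0$ set
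$$\sigma=n(c+\ee)+\gamma,$$
and consider the condition
\begin{equation}\label{eq:num}
\big(\sigma L-p(K+\ee L)\big)\cdot L^{p-1}\cdot W\ge0
\quad\text{for all subvarieties $W$ of dimension }1\le p\le n-1.
\end{equation}
These works show that the $K$-energy is proper if \eqref{eq:num} holds with $\gamma=0$ for some $0\le\ee<\delta$ such that $K+\ee L$ is nef. See Sj\"ostr\"om Dyrefelt \cite{SD1,SD2} and Hattori \cite{Hat}. Condition \eqref{eq:LS} implies \eqref{eq:num} with $\ee=\gamma=0$. In this approach the entropy and the $J$-functional are separately compared with $I-J$, so the failure of $J$-stability that can be tolerated is linear in $\delta$.

We compare the two terms directly, and this allows $\gamma>0$. For a closed positive current $T=\chi_0+dd^c\psi$, let $T_{\ac}$ be its absolutely continuous part, and let
$$\lct(T)=\sup\Big\{\lambda>0\;\Big|\;\int_Me^{-\lambda\psi}\chi_0^n<\infty\Big\}\ \ge\ \alpha .$$
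Our first result is the following.

\begin{theo}\label{theo:main}
Let $0\le\ee<\delta$, and let $\oo\in K+\ee L$ be a K\"ahler metric. Suppose that
\begin{enumerate}
\item[(1)] the inequalities \eqref{eq:num} hold for some $\gamma\ge0$;
\item[(2)] for some $q>0$ there is a closed positive current $T\in L$ such that, almost everywhere, $T_{\ac}>0$ and
$$\Big(\frac{\sigma}{1+q}\,T_{\ac}-(n-1)\oo\Big)\wedge T_{\ac}^{\,n-2}\ge0;$$
\item[(3)] for some $0<\kappa<(1-\ee/\delta)\lct(T)$ we have
$$\gamma+(3n+2q)\kappa\le\sqrt{\tfrac83\,q\sigma\kappa}.$$
\end{enumerate}
Then the $K$-energy is proper on $L$.
\end{theo}

When $c_1(M)<0$ we may take $\ee=0$. Then no global invariant appears, and only the singularities of the single current $T$ matter. A current as in (2) exists with an explicit $q$, and this leads to our second result.

\begin{theo}\label{theo:num}
Let $0\le\ee<\delta$ be such that $K+\ee L$ is nef and big, and assume \eqref{eq:num} for some $\gamma\ge0$. Put
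$$\beta=\frac{(K+\ee L)^n}{n\,\sigma^{n-1}L^n}.$$
If $\gamma+(3n+1)\kappa\le\sqrt{\frac43\beta\kappa}$ for some $0<\kappa<(1-\ee/\delta)\alpha$, then the $K$-energy is proper on $L$. In particular, when $\ee=0$ it suffices that
\begin{equation}\label{eq:simple}
2\gamma\le\min\Big\{\sqrt{\alpha\beta},\ \frac{\beta}{6n+2}\Big\}.
\end{equation}
\end{theo}

For $\gamma=0$ every small $\kappa$ is allowed. Increasing $\ee$ slightly if $K+\ee L$ is not big, we recover the numerical criterion recalled above, and with it Theorem 1.1 of \cite{LS}. The new range is strictly larger. For instance, if $K+\delta L$ is K\"ahler and \eqref{eq:num} holds for $(\delta,\gamma_0)$, then it holds for $(\ee,\gamma_0+(n-1)(\delta-\ee))$. The admissible $\gamma$ has order $\sqrt{\delta-\ee}$ as $\ee\to\delta$, so a positive $\gamma_0$ is permitted.

Our third result says that the constant $8/3$ and the square root are both optimal.

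\begin{theo}\label{theo:sharp}
For every $n\ge2$ there is a sequence of polarized $n$-folds $(M,L)$ with $c_1(M)<0$, satisfying \eqref{eq:num} with $\ee=0$, whose $K$-energy is unbounded from below, and which has the following properties.
\begin{enumerate}
\item[(1)] Let $\Lambda>8/3$ and $N>0$. For all but finitely many members, there are $\oo$, $T$ and $q<1$ satisfying condition (2) of Theorem \ref{theo:main}, and $0<\kappa<\lct(T)$, such that $\gamma+N\kappa\le\sqrt{\Lambda q\sigma\kappa}$.
\item[(2)] We have $\alpha/\beta\to0$ and $\gamma\le C_n\sqrt{\alpha\beta}$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{theo}

For a family of surfaces with $\gamma\to\infty$, Theorem \ref{theo:main} locates the threshold for properness up to a bounded additive error (Remark \ref{rem:surf}). We do not claim that the linear term in Theorem \ref{theo:main} or the dimensional constants in Theorem \ref{theo:num} are optimal. We do not treat the modified $K$-energy of \cite{LS}.

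Singular subsolutions of the $J$-equation go back to Song--Weinkove \cite{SW} on surfaces and to the mass concentration argument of G.~Chen \cite{GC}. Recently Fang--Ma \cite{FM} and Liu \cite{Liu} used them as barriers in the regularity theory of weak solutions. Here they serve to bound the $J$-functional from below in classes where the $J$-equation has no smooth solution. The duality argument for Theorem \ref{theo:num} is in the spirit of Lamari \cite{Lam} and Popovici \cite{Pop}; see also \cite{Liu}. Our examples are destabilized by a curve, like those of Ross \cite{Ross}.

We prove Theorem \ref{theo:main} in section \ref{sec:main}, deduce Theorem \ref{theo:num} in section \ref{sec:num}, and construct the examples in section \ref{sec:sharp}.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

\subsection{The functionals and the twisted $J$-equation}

Let $\cH$ be the space of smooth $\varphi$ with $\chi_\varphi=\chi_0+dd^c\varphi>0$, and let $V=L^n$. For a bounded $\chi_0$-plurisubharmonic ($\chi_0$-psh) function $w$ and a smooth closed real $(1,1)$-form $\eta$, put $\MA(w)=\chi_w^n/V$ and
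$$E(w)=\frac1{(n+1)V}\sum_{i=0}^n\int_Mw\,\chi_w^i\wedge\chi_0^{n-i},\qquad
E_\eta(w)=\frac1V\sum_{i=0}^{n-1}\int_Mw\,\eta\wedge\chi_w^i\wedge\chi_0^{n-1-i}.$$
We use the following standard facts (see \cite{GZ}). The functional $E$ is increasing and concave, and so is $E_\eta$ when $\eta\ge0$. Moreover, for smooth $f$,
\begin{align}
E(u)&\le E(w)+\int_M(u-w)\MA(w),\label{eq:conc}\\
E_{dd^cf}(w)&=\int_Mf\,\big(\MA(w)-\MA(0)\big).\label{eq:exact}
\end{align}
Set $\hat J_\eta=E_\eta-nV^{-1}([\eta]\cdot L^{n-1})E$. Then $\hat J_{\chi_0}=E_{\chi_0}-nE$ is Aubin's functional $I-J\ge0$. The $K$-energy is
\begin{equation}\label{eq:CT}
\mu=\Ent+\hat J_{-\Ric(\chi_0)},\qquad \Ent(\varphi)=\int_M\log\frac{\chi_\varphi^n}{\chi_0^n}\,\MA(\varphi).
\end{equation}
By proper we mean that $\mu\ge t(I-J)-C$ on $\cH$ for some $t>0$. The invariant $\delta$ is the supremum of the $t$ such that $\Ent-t(I-J)$ is bounded from below on $\cH$.

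For positive forms $\chi$ and $\oo$, let $P_\oo(\chi)$ be the sum of the $n-1$ largest eigenvalues of $\oo$ with respect to $\chi$. Both $P_\oo(\chi)$ and $\tr_\chi\oo$ are convex and decreasing in $\chi$. Condition (2) of Theorem \ref{theo:main} says that $P_\oo(T_{\ac})\le\sigma/(1+q)$. We will use the following result.

\begin{theo}[G.~Chen, {\cite[Theorem 1.11 of the arXiv version]{GC}}]\label{theo:chen}
Let $\oo$ be a K\"ahler metric and $\sigma>0$. Suppose that for some $\eta>0$,
$$\int_W\big((\sigma-(n-p)\eta)\chi_0^p-p\,\oo\wedge\chi_0^{p-1}\big)\ge0$$
for all subvarieties $W$ of dimension $1\le p\le n$. Let $f>-\frac1{2n}\sigma^{1-n}$ be smooth, with $\int_Mf\oo^n=\sigma L^n-n[\oo]\cdot L^{n-1}$. Then there is a K\"ahler metric $\chi\in L$ with
$$\sigma\chi^n-n\,\oo\wedge\chi^{n-1}=f\oo^n,\qquad P_\oo(\chi)<\sigma .$$
\end{theo}

Now assume the hypotheses of Theorem \ref{theo:main}. By (3) and the inequality between the arithmetic and geometric means,
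\begin{equation}\label{eq:strict}
(\gamma+n\kappa)\big(\gamma+(5n+4q)\kappa\big)<\tfrac83\,q\sigma\kappa .
\end{equation}
We increase $\gamma$, and hence $\sigma$, by a small amount. This preserves (2) and \eqref{eq:strict}, and now $\gamma>0$ and Theorem \ref{theo:chen} applies. Put
$$F=E_\oo-\sigma E=\hat J_\oo-\gamma E,\qquad
G(u)=\frac1V\big(\sigma\chi_u^n-n\,\oo\wedge\chi_u^{n-1}\big).$$
The differential of $F$ at $u$ is $-G(u)$, and $G(u)$ has total mass $\gamma$. By Theorem \ref{theo:chen}, every smooth measure $\nu\ge0$ of mass $\gamma$ equals $G(u)$ for some $u\in\cH$.

Properness does not depend on the reference metric. We may therefore choose $\chi_0$ so that $G(0)=\gamma\rho$, where $\rho=\oo^n/\int_M\oo^n$. Let $\cH_0$ be the set of $u\in\cH$ with $\int_Mu\,d\rho=0$. This set is bounded in $L^2$, and $0\le\sup u\le C$ on it. Finally, write
$$T=\chi_0+dd^c\psi,\qquad\sup\psi=-2,\qquad k=n+1+q .$$
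Constants denoted by $C$ depend only on the data fixed so far and on the numerical parameters in each statement.

\begin{lem}\label{lem:min}
If $u\in\cH$ and $G(u)=\nu\ge0$, then $u$ minimizes $v\mapsto F(v)+\int_Mv\,d\nu$ on $\cH$.
\end{lem}

\begin{proof}
This is Chen's argument \cite{Chen1}. Join $u$ to $v$ by the weak geodesic $u_t$ of \cite{Chen2}, which is $C^1$ on $M\times[0,1]$. Along it $E$ is affine, $E_\oo$ is convex, and $u_t(z)$ is convex in $t$ for each $z$ (see \cite{BB}). Hence $\Phi(t)=F(u_t)+\int u_t\,d\nu$ is convex. We have
$$\Phi(t)-\Phi(0)=\int_0^1dr\int_M(u_t-u)\big(\nu-G(u+r(u_t-u))\big).$$
As $t\to0$, the quotient $(u_t-u)/t$ converges uniformly, and the measures in brackets tend weakly to zero with bounded total variation. Thus $\Phi'(0)=0$ and $\Phi(1)\ge\Phi(0)$.
\end{proof}

\subsection{A lower bound for $F$}

The current $T$ enters through the following inequality.

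\begin{lem}\label{lem:key}
Let $0<s<q\sigma$. For every $u\in\cH_0$ with $G(u)\ge0$,
$$-sE(u)\le\int_M(u-\psi)\,G(u)+kF(u)+C .$$
\end{lem}

\begin{proof}
Adding a bounded constant to $u$ changes each term by a bounded amount, so we may normalize instead by $\sup u=0$. By convexity of the trace, $\tr_{\chi_{ru}}\oo\le\sigma$ for $0\le r\le1$. Hence the closed form
$$\Gamma_r=\frac nV\big(\sigma\chi_{ru}^{n-1}-(n-1)\oo\wedge\chi_{ru}^{n-2}\big)$$
is positive. It satisfies
$$\partial_rG(ru)=dd^cu\wedge\Gamma_r,\qquad
\chi_{ru}\wedge\Gamma_r=\sigma\MA(ru)+(n-1)G(ru).$$
Put $A(r)=\int_M(-u)G(ru)$ and $e=-E(u)$. Then $F(u)=\int_0^1A(r)\,dr$ and $e=\int_0^1dr\int_M(-u)\MA(ru)\ge0$. Since $\chi_0=\chi_{ru}-r\,dd^cu$, we get
\begin{equation}\label{eq:k1}
\begin{split}
\int_0^1dr\int_M(-u)\,\chi_0\wedge\Gamma_r
&=\sigma e+(n-1)F(u)-\int_0^1rA'(r)\,dr\\
&=\sigma e+nF(u)-A(1).
\end{split}
\end{equation}

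Next we estimate $T\wedge\Gamma_r\ge T_{\ac}\wedge\Gamma_r$. At a point, choose an $\oo$-unitary frame in which $\chi_{ru}$ is diagonal with entries $1/x_i$, where $x_1\ge\dots\ge x_n$. Put $x=\sum x_i\le\sigma$, and let $t_i$ be the diagonal entries of $T_{\ac}$. Since $1/t_i\le(T_{\ac}^{-1})_{ii}$, we have
$$\sum_{i<n}\frac1{t_i}\le P_\oo(T_{\ac})\le\frac\sigma{1+q}.$$
In particular $t_i\ge(1+q)/\sigma$ for $i<n$. Together with the Cauchy--Schwarz inequality, this gives
\begin{align*}
\frac{T_{\ac}\wedge\Gamma_r}{\MA(ru)}&=\sum_{i=1}^nt_ix_i(\sigma-x+x_i)
\ge\frac{1+q}\sigma\Big((\sigma-x)(x-x_n)+(x-x_n)^2\Big)\\
&=\frac{1+q}\sigma(x-x_n)(\sigma-x_n)\ge(1+q)(x-2x_n).
\end{align*}
For any $\eta>0$ we have $x_n\le\eta+\eta^{1-n}x_1\cdots x_n$. Also $x\MA(ru)=\sigma\MA(ru)-G(ru)$. Therefore
\begin{equation}\label{eq:k2}
T\wedge\Gamma_r\ge(1+q)\big((\sigma-2\eta)\MA(ru)-G(ru)\big)-C_\eta\,\oo^n .
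\end{equation}

Choose $\eta$ so that $q\sigma-2(1+q)\eta=s$. Integrating by parts, and using \eqref{eq:k1}, \eqref{eq:k2} and the bound on $\int(-u)\oo^n$, we obtain
\begin{align*}
\int_M(-\psi)G(u)&\ge\int_M(-\psi)\big(G(u)-G(0)\big)
=\int_0^1dr\int_M(-u)(T-\chi_0)\wedge\Gamma_r\\
&\ge se-kF(u)+A(1)-C .
\end{align*}
This is the assertion.
\end{proof}

We now integrate this inequality along a family of solutions of the twisted $J$-equation. Set
\begin{equation}\label{eq:par}
a=\frac{4\kappa}{\gamma+n\kappa},\qquad s_0=\frac{6\kappa}{a^2},\qquad s=s_0\big(1+(k-1)a\big).
\end{equation}
Then
\begin{equation}\label{eq:par2}
s=\frac{3(\gamma+n\kappa)(\gamma+(5n+4q)\kappa)}{8\kappa}<q\sigma,\qquad
s_0a=\frac32(\gamma+n\kappa)>\gamma,\qquad\frac4a-n=\frac\gamma\kappa ,
\end{equation}
where the first inequality is \eqref{eq:strict}.

\begin{lem}\label{lem:dual}
Let $m_\tau$, $0\le\tau\le a$, be nonnegative measures on $M$ whose densities form a bounded measurable function on $[0,a]\times M$. Let $N\ge0$ be an integrable function on $[0,a]$. Assume that $s_0\int_0^am_\tau(M)\,d\tau\le\gamma$, and that
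\begin{equation}\label{eq:N}
\int_M(-u)\,dm_\tau\le-E(u)+N(\tau)\qquad\text{for all $u\in\cH$ with $\sup u=0$.}
\end{equation}
Then for all $\varphi\in\cH_0$,
$$F(\varphi)\ge s_0\int_0^a\Big(\int_M(\tau\psi-\varphi)\,dm_\tau-N(\tau)\Big)d\tau-C,$$
where $C$ is independent of $m_\tau$, $N$ and $\varphi$.
\end{lem}

\begin{proof}
Approximate the density in $L^2([0,a]\times M)$ by smooth nonnegative functions whose integral is no larger. Normalized potentials are bounded in $L^2$. So \eqref{eq:N} persists if we add to $N(\tau)$ a fixed multiple of the $L^2(M)$ norm of the error at time $\tau$. Since also $\psi\in L^2$, we may assume that the density is smooth.

Put $\nu_\tau=s_0\int_\tau^am_r\,dr$ and
$$\Psi(\tau)=\inf_{u\in\cH_0}\Big(F(u)+\int_Mu\,d\nu_\tau\Big).$$
By Lemma \ref{lem:min}, the infimum is attained at a solution $u_\tau\in\cH_0$ of
$$G(u_\tau)=\nu_\tau+(\gamma-\nu_\tau(M))\rho,$$
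and $\Psi(a)=0$. The function $\Psi$ is an infimum of uniformly Lipschitz smooth functions of $\tau$. Hence it is Lipschitz, and $\Psi'(\tau)=-s_0\int u_\tau\,dm_\tau$ almost everywhere.

Write $e_\tau=-E(u_\tau)\ge-C$, and set
$$y(\tau)=-\Psi(\tau)-s_0\int_\tau^aN(r)\,dr .$$
Since $0\le\sup u_\tau\le C$, condition \eqref{eq:N} gives $\int(-u_\tau)\,dm_r\le e_\tau+N(r)+C$. Consequently
$$-y'(\tau)\le s_0e_\tau+C,\qquad
\int_M(-u_\tau)\,d\nu_\tau\le s_0a\,e_\tau+s_0\int_\tau^aN+C .$$
We substitute $F(u_\tau)=\Psi(\tau)-\int u_\tau\,d\nu_\tau$ in Lemma \ref{lem:key}. Using $N\ge0$, we find
\begin{align*}
se_\tau&\le\int_M(-\psi)\,d\nu_\tau+k\Psi(\tau)+(k-1)\int_M(-u_\tau)\,d\nu_\tau+C\\
&\le\int_M(-\psi)\,d\nu_\tau-ky(\tau)+(k-1)s_0a\,e_\tau+C .
\end{align*}
As $s-(k-1)s_0a=s_0$, it follows that
$$-y'+ky\le\int_M(-\psi)\,d\nu_\tau+C\quad\text{almost everywhere},\qquad y(a)=0 .$$
The right hand side is nonnegative. Multiplying by $\exp(-k\tau)\le1$ and integrating, we get
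$$y(0)\le s_0\int_0^a\tau\int_M(-\psi)\,dm_\tau\,d\tau+C .$$
The lemma follows because $F(\varphi)\ge\Psi(0)-\int\varphi\,d\nu_0$.
\end{proof}

\subsection{The choice of the measures}

Fix $\varphi\in\cH_0$, $t\in\mathbb R$, and $\phi\in\cH$ with $\psi\le\phi\le-1$. For $0\le\tau\le a$ put
$$g_\tau=\varphi+t-\tau\phi,\qquad h_\tau=\min(g_\tau,0),$$
and let $w_\tau$ be the largest $\chi_0$-psh function below $h_\tau$. Define
$$m_\tau=\mathbf 1_{\{g_\tau<0\}}\MA(w_\tau),\qquad e(\tau)=-E(w_\tau)\ge0 .$$
The function $w_\tau$ is continuous on $M$, and it is Lipschitz in $(t,\tau)$ for the sup norm. It is increasing and concave in $\tau$, because $h_\tau$ is. The measure $\MA(w_\tau)$ is carried by $\{w_\tau=h_\tau\}$ (see \cite{GZ}).

Recall also Demailly's inequality \cite{GZ}: if $v_1\le v_2$ are bounded $\eta$-psh functions, then $(\eta+dd^cv_1)^n\le(\eta+dd^cv_2)^n$ on $\{v_1=v_2\}$. We apply it to $w_\tau+\tau\phi\le\varphi+t$ with $\eta=(1+\tau)\chi_0$, and to $w_\tau\le0$ with $\eta=\chi_0$. This gives
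\begin{equation}\label{eq:dens}
m_\tau\le V^{-1}(\chi_\varphi+\tau\chi_0)^n,\qquad 0\le\MA(w_\tau)-m_\tau\le\MA(0).
\end{equation}

The next lemma is the source of the constant $8/3$.

\begin{lem}\label{lem:env}
With $C$ independent of $\varphi$, $t$ and $\phi$, we have
$$\frac6{a^2}\int_0^ae(\tau)\,d\tau\ge\Big(\frac4a-n\Big)e(0)+\int_M\psi\,\MA(\varphi)-C .$$
\end{lem}

\begin{proof}
For all $\tau,\tau'$ we have $h_\tau-h_{\tau'}\ge(\tau'-\tau)\phi\,\mathbf 1_{\{g_\tau<0\}}$. So \eqref{eq:conc} gives
$$e(\tau')-e(\tau)\ge\int_M(w_\tau-w_{\tau'})\MA(w_\tau)\ge\int_M(h_\tau-h_{\tau'})\MA(w_\tau)\ge(\tau'-\tau)\int_M\phi\,dm_\tau .$$
Hence the Lipschitz function $e$ satisfies $e'(\tau)=\int\phi\,dm_\tau$ almost everywhere. Put
$$b(\tau)=\int_M(-\phi)\big(\MA(w_\tau)-\MA(0)\big).$$
From \eqref{eq:dens} and $\psi\le\phi\le0$ we get
\begin{equation}\label{eq:b}
|b+e'|\le\int_M(-\psi)\MA(0)\quad\text{almost everywhere},\qquad b(0)\le\int_M(-\psi)\MA(\varphi).
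\end{equation}

By \eqref{eq:exact}, $b=U-R$, where $U(\tau)=-E_{\chi_\phi}(w_\tau)$ and $R(\tau)=-E_{\chi_0}(w_\tau)$. Both $U$ and $R$ are nonnegative, decreasing and convex. Moreover $R(0)\le n\,e(0)$, since $I-J\ge0$.

Consider $\Theta(\tau)=6\tau/a^2-4/a$. It changes sign from negative to positive at $2a/3$, and
$$\int_0^a\Theta\,d\tau=-1,\qquad\int_0^a\tau\,\Theta\,d\tau=0 .$$
Let $\ell$ be the affine function which agrees with $U$ at $0$ and $2a/3$. By convexity $\Theta\,(U-\ell)\ge0$, so $\int\Theta U\ge\int\Theta\ell=-U(0)$. By monotonicity, $\int\Theta R\le R(2a/3)\int\Theta\le0$. Therefore
$$\int_0^a\Theta\,b\,d\tau\ge-U(0)=-b(0)-R(0)\ge-b(0)-n\,e(0).$$
On the other hand,
$$-\int_0^a\Theta\,e'\,d\tau=-\frac4a\,e(0)-\frac2a\,e(a)+\frac6{a^2}\int_0^ae\,d\tau .$$
Combining these with \eqref{eq:b} and $e(a)\ge0$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:J}
For all $\varphi\in\cH$ we have
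$$\hat J_\oo(\varphi)\ge\kappa\int_M\psi\,\MA(\varphi)-C .$$
\end{prop}

\begin{proof}
We may assume $\varphi\in\cH_0$. We first choose $t$ so that
\begin{equation}\label{eq:mass}
s_0\int_0^am_\tau(M)\,d\tau=\gamma .
\end{equation}
The measures $\MA(w_\tau)\,d\tau$ on $[0,a]\times M$ depend weakly continuously on $t$, and by \eqref{eq:dens} their densities are bounded uniformly in $t$. The set $\{g_\tau=0\}$ has Lebesgue measure zero in $[0,a]\times M$, because $\partial_\tau g_\tau\ge1$. So the left side of \eqref{eq:mass} is continuous in $t$. It vanishes for $t\gg0$ and equals $s_0a>\gamma$ for $t\ll0$. Hence such a $t$ exists.

Let $N(\tau)=E(w_\tau)-\int w_\tau\MA(w_\tau)$. By \eqref{eq:conc} we have $N\ge0$, and \eqref{eq:N} holds since $m_\tau\le\MA(w_\tau)$. As $\MA(w_\tau)$ is carried by $\{w_\tau=h_\tau\}$,
$$\int_M(\tau\phi-\varphi)\,dm_\tau-N(\tau)=t\,m_\tau(M)-\int_Mw_\tau\MA(w_\tau)-N(\tau)=t\,m_\tau(M)+e(\tau).$$
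Lemma \ref{lem:dual}, \eqref{eq:dens} and \eqref{eq:mass} now give
$$F(\varphi)\ge\gamma t+s_0\int_0^ae\,d\tau-C-\Delta,\qquad
\Delta=\frac{s_0a^2}V\int_M(\phi-\psi)(\chi_\varphi+a\chi_0)^n .$$
By Lemma \ref{lem:env}, \eqref{eq:par} and \eqref{eq:par2},
$$s_0\int_0^ae\,d\tau\ge\gamma\,e(0)+\kappa\int_M\psi\,\MA(\varphi)-C .$$
Also $e(0)\ge-E(\varphi)-t$, because $w_0\le\varphi+t$. The terms in $t$ cancel, and we obtain
$$\hat J_\oo(\varphi)=F(\varphi)+\gamma E(\varphi)\ge\kappa\int_M\psi\,\MA(\varphi)-C-\Delta .$$
By \cite{BK} there is a sequence in $\cH$ decreasing to $\psi$, and its terms are eventually at most $-1$. Let $\phi$ run through this sequence, with $\varphi$ fixed. Then $\Delta\to0$, while $C$ is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Choose $\kappa<\lambda<\lct(T)$ and $0<\delta'<\delta$ with $(1-\kappa/\lambda)\delta'>\ee$. Jensen's inequality gives
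$$\Ent(\varphi)\ge-\lambda\int_M\psi\,\MA(\varphi)-\log\int_Me^{-\lambda\psi}\MA(0).$$
Since $\oo$ is cohomologous to $-\Ric(\chi_0)+\ee\chi_0$, formulas \eqref{eq:exact} and \eqref{eq:CT} and Proposition \ref{prop:J} yield
\begin{align*}
\mu(\varphi)&\ge\Ent(\varphi)+\hat J_\oo(\varphi)-\ee(I-J)(\varphi)-C\\
&\ge\Big(1-\frac\kappa\lambda\Big)\Ent(\varphi)-\ee(I-J)(\varphi)-C\\
&\ge\Big(\Big(1-\frac\kappa\lambda\Big)\delta'-\ee\Big)(I-J)(\varphi)-C .
\end{align*}
Thus the $K$-energy is proper.
\end{proof}

\section{Proof of Theorem \ref{theo:num}}\label{sec:num}

To produce the current $T$, we use that the function $f$ in Theorem \ref{theo:chen} may be slightly negative.

\begin{lem}\label{lem:current}
Let $\oo$ and $\sigma$ satisfy the hypothesis of Theorem \ref{theo:chen}, and put
$$m=\frac{[\oo]^n}{2n\,\sigma^{n-1}V}.$$
Then there is a closed positive current $T\in L$ with $T_{\ac}>0$ and $P_\oo(T_{\ac})\le\sigma-m$ almost everywhere.
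\end{lem}

\begin{proof}
Let $\mathcal C$ be the convex set of K\"ahler metrics $\chi\in L$ with $P_\oo(\chi)\le\sigma$. We claim that for every smooth $h>0$ with $\int h\,\oo^n=1$, there is $\chi\in\mathcal C$ such that
\begin{equation}\label{eq:test}
\int_M\big(\sigma-P_\oo(\chi)\big)h\,\oo^n\ge m .
\end{equation}
Write $\gamma V=\sigma L^n-n[\oo]\cdot L^{n-1}\ge0$, and apply Theorem \ref{theo:chen} to
$$f=(\gamma+m)Vh-\frac1{2n}\sigma^{1-n},$$
which has the required integral. Let $\chi\in\mathcal C$ be the solution, and let $x_1\ge\dots\ge x_n$ be the eigenvalues of $\oo$ with respect to $\chi$. Since $x_i\le\sigma$, the equation gives
$$\sigma-P_\oo(\chi)=x_n+f\,x_1\cdots x_n\ge(\sigma^{1-n}+f)\frac{\oo^n}{\chi^n}\ge mVh\,\frac{\oo^n}{\chi^n}.$$
By the Cauchy--Schwarz inequality, $V\int h^2(\oo^n/\chi^n)\,\oo^n\ge1$. This proves \eqref{eq:test}.

Let $\mathcal K$ be the set of $g\in L^2(\oo^n)$ such that $g\le\sigma-P_\oo(\chi)$ for some $\chi\in\mathcal C$. It is convex. Suppose that the constant $m$ is not in its closure. By the Hahn--Banach theorem there is $h\in L^2$ with
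$$\sup_{g\in\mathcal K}\int_Mgh\,\oo^n<m\int_Mh\,\oo^n .$$
Necessarily $h\ge0$ and $h\ne0$, so we can normalize $\int h\,\oo^n=1$. The functions $\sigma-P_\oo(\chi)$, $\chi\in\mathcal C$, take values in $[0,\sigma]$. Approximating $h$ by smooth positive functions therefore contradicts \eqref{eq:test}.

Hence there are $\chi_j\in\mathcal C$ with $(P_\oo(\chi_j)-\sigma+m)_+\to0$ in $L^2$. After passing to a subsequence, this convergence holds almost everywhere, and $\chi_j$ converges weakly to a closed positive current $T\in L$. The $\chi_j$ are bounded in $L^1$. By the theorem of Koml\'os \cite{Kom}, the Ces\`aro means of a further subsequence converge almost everywhere to a measurable form $\xi$. We have $\xi\ge\oo/\sigma$, and $P_\oo(\xi)\le\sigma-m$ by convexity. Fatou's lemma gives $T\ge\xi$, so $T_{\ac}\ge\xi$. The lemma follows from the monotonicity of $P_\oo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:num}]
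Put $q=\beta/(2\sigma)$. The Khovanskii--Teissier inequality gives
$$\frac{(K+\ee L)^n}{L^n}\le(c+\ee)^n\le\Big(\frac\sigma n\Big)^n,$$
so $2q<1$. Thus the hypothesis implies the strict inequality
$$\gamma+(3n+2q)\kappa<\sqrt{\tfrac83\,q\sigma\kappa}.$$
We increase $\ee$ and $\gamma$ slightly, changing $\sigma$, $\beta$ and $q$ accordingly. This preserves the last inequality, the bound on $\kappa$, and \eqref{eq:num}. Now $K+\ee L$ contains a K\"ahler metric $\oo$, and Theorem \ref{theo:chen} applies. Lemma \ref{lem:current} gives a current $T\in L$ with
$$P_\oo(T_{\ac})\le\sigma-\beta/2=(1-q)\sigma\le\frac\sigma{1+q}.$$
Since $\lct(T)\ge\alpha$, Theorem \ref{theo:main} shows that the $K$-energy is proper.

Finally, assume $\ee=0$ and \eqref{eq:simple}, and let $\kappa_0=\min\{\alpha,\beta/(6n+2)^2\}$. Both $\gamma$ and $(3n+1)\kappa_0$ are at most $\frac12\sqrt{\beta\kappa_0}$. So any $\kappa$ slightly smaller than $\kappa_0$ satisfies the hypothesis.
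\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

Let $S$ be the blow-up of $\mathbb P^2$ at a point, with hyperplane class $H$ and exceptional curve $D$. For integers $0<B<A<5B/4$, let $\pi:X\to S$ be the double cover branched along a general curve in $|2((A+3)H-(B+1)D)|$. Then $Z=\pi^{-1}(D)$ is a smooth curve, and
$$K_X=\pi^*(AH-BD),\qquad L_X=\pi^*(2H-D)$$
are ample. We have
$$L_X\cdot Z=2,\qquad Z^2=-2,\qquad K_X\cdot Z=2B,\qquad
\frac{2K_X\cdot L_X}{L_X^2}=B-\gamma,\quad\text{where }\gamma=\frac{5B-4A}3 .$$

Let $\Sigma$ be a hyperelliptic curve of genus $B+1$, polarized by its pencil $L_\Sigma$ of degree two, so that $K_\Sigma=BL_\Sigma$. Put $M=X\times\Sigma^{n-2}$, with the product polarization $L$. Then $c_1(M)<0$ and
$$\sigma=nc+\gamma=(n-1)B .$$
The class $BL-K$ is the pull-back of $(2B-A)H$, hence nef. So \eqref{eq:num} holds with $\ee=0$.

\begin{lem}\label{lem:unstable}
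If $B>6$ and $\gamma\ge\sqrt{8B/3}+1$, then the $K$-energy of $(M,L)$ is unbounded from below.
\end{lem}

\begin{proof}
On potentials pulled back from $X$, the $K$-energy of $M$ equals that of $X$, so we may assume $n=2$. The class $L_X-rZ$ is ample for $0<r<1$. By Ross--Thomas \cite{RT}, for rational $r$ in this range the deformation to the normal cone of $Z$ has negative Donaldson--Futaki invariant if
$$\frac{3\big(2L_X\cdot Z-r(K_X\cdot Z+Z^2)\big)}{2r\,(3L_X\cdot Z-rZ^2)}<-\frac{K_X\cdot L_X}{L_X^2}.$$
In that case the $K$-energy is unbounded from below \cite{BHJ}. For our data the inequality reads
$$1-\frac{(\gamma-1)r}2+\frac{(B-\gamma)r^2}6<0 .$$
It holds at $r=\sqrt{6/B}$, and hence at nearby rational values.
\end{proof}

\begin{lem}\label{lem:T}
Let $0<y<x\le1/2$. There are a K\"ahler metric $\oo\in K$ and a closed positive current $T\in L$ with $T_{\ac}>0$ and
$$\lct(T)=\frac1x,\qquad P_\oo(T_{\ac})\le\frac B{1+y}+(n-2)B .$$
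\end{lem}

\begin{proof}
Put $B'=B/(1+y)$. The class
$$B'(L_X-xZ)-K_X=\pi^*\big((2B'-A)H-(B'(1+x)-B)D\big)$$
is K\"ahler, because $B'(1+x)>B$ and $B'(1-x)>B/3>A-B$. Let $\eta$ be a K\"ahler metric in it, and take K\"ahler metrics $\oo_X\in K_X$ and $\chi_\Sigma\in L_\Sigma$. Omitting pull-backs, and summing over the $n-2$ copies of $\Sigma$, set
$$T=\frac{\oo_X+\eta}{B'}+x[Z]+\sum\chi_\Sigma,\qquad\oo=\oo_X+B\sum\chi_\Sigma .$$
Two eigenvalues of $\oo$ with respect to $T_{\ac}$ are at most $B'$, and the others equal $B$. Since $Z$ is smooth, $\lct(T)=1/x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
For each large $B$, choose $A$ so that
$$\sqrt{8B/3}+1\le\gamma\le\sqrt{8B/3}+3 .$$
By Lemma \ref{lem:unstable}, the $K$-energy is unbounded from below.

For (1), fix $0<x\le1/2$ with $\Lambda(1-x)^3>8/3$. Apply Lemma \ref{lem:T} with $y=x(1-x)$, and define $q<1$ by $q\sigma=By/(1+y)$. Then $P_\oo(T_{\ac})\le\sigma-q\sigma\le\sigma/(1+q)$. The number $\kappa=(1-x)/x$ is less than $\lct(T)$ and independent of $B$, and $q\sigma\kappa\ge(1-x)^3B$. So $\gamma+N\kappa\le\sqrt{\Lambda q\sigma\kappa}$ for all large $B$.

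For (2), note that $L$ is ample and globally generated, and that $L^n$ depends only on $n$. The Lelong numbers of closed positive currents in $L$ are therefore at most $L^n$. The uniform version of Skoda's integrability theorem \cite{GZ} gives $\alpha\ge1/L^n$, while $\alpha\le2$ by Lemma \ref{lem:T}. Finally $K^n/L^n=B^{n-2}(A^2-B^2)/3$ and $A/B\to5/4$. So $\beta/B$ converges to a positive constant depending only on $n$, and (2) follows.
\end{proof}

\begin{rem}\label{rem:surf}\rm
Take $n=2$ and $B>6$. Apply Theorem \ref{theo:main} to the current of Lemma \ref{lem:T}, with $x=1/2$, $q=y$ close to $1/2$, and $\kappa$ close to $2$. Together with Lemma \ref{lem:unstable}, this shows that the $K$-energy of $(X,L_X)$ is
$$\text{proper if }\ \gamma<\sqrt{8B/3}-14,\qquad
\text{unbounded from below if }\ \gamma\ge\sqrt{8B/3}+1 .$$
In comparison, testing on $Z$ shows that the earlier numerical criterion requires $\gamma<\delta$. This is a bound independent of $B$, since $\delta\le(n+1)\alpha\le6$.
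\end{rem}

\end{document}
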